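# A monotone iteration for the fully nonlinear free transmission problem

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the existence theorem of Pimentel and Święch for the problem $F_1(D^2u)=f$ in $\{u>0\}$, $F_2(D^2u)=f$ in $\{u<0\}$. For continuous $f$, the solutions of
$$\max\{F_1(D^2u_n)-n\,u_n^-,\ F_2(D^2u_n)-n\,u_{n-1}^+\}=f$$
increase to a solution, and the case $f\in L^p$ follows by approximation. We use no fixed point theorem and assume no order relation between $F_1$ and $F_2$. We also derive the $C^{1,\alpha}$ and $W^{2,p}$ estimates of Pimentel and Święch, in their full ranges, from the constant-coefficient theory.

## 1. Introduction

Let $\Omega\subset\mathbb R^d$ be a bounded domain satisfying a uniform exterior cone condition. Let $S(d)$ be the space of symmetric $d\times d$ matrices with the operator norm, and write $r^\pm=\max\{\pm r,0\}$. Fix $0<\lambda\le\Lambda$ and set
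$$\mathcal P^+(M)=-\lambda\operatorname{Tr}M^++\Lambda\operatorname{Tr}M^-,\qquad \mathcal P^-(M)=-\Lambda\operatorname{Tr}M^++\lambda\operatorname{Tr}M^-.$$
An operator $G:S(d)\to\mathbb R$ is *$(\lambda,\Lambda)$-elliptic*, or simply *elliptic*, if
$$\mathcal P^-(M-N)\le G(M)-G(N)\le\mathcal P^+(M-N)\qquad\text{for all }M,N\in S(d).$$
Maxima and minima of elliptic operators are elliptic. Let $p_0=p_0(d,\Lambda/\lambda)\in[d/2,d)$ be the usual exponent above which the Aleksandrov–Bakelman–Pucci (ABP) maximum principle holds.

Throughout, $F_1,F_2$ are elliptic, $p_0<p<\infty$, $f\in L^p(\Omega)$ and $g\in C(\partial\Omega)$. The free transmission problem asks for $u\in C(\overline\Omega)$ such that
$$F_1(D^2u)=f\ \text{ in }\Omega\cap\{u>0\},\qquad F_2(D^2u)=f\ \text{ in }\Omega\cap\{u<0\},\qquad u=g\ \text{ on }\partial\Omega.\tag{1}$$
Equations and differential inequalities are meant in the $L^p$-viscosity sense, recalled in Section 2. Put $F_{\min}=\min\{F_1,F_2\}$, $F_{\max}=\max\{F_1,F_2\}$, and
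$$E=|F_1(0)|+|F_2(0)|+\|f\|_{L^p(\Omega)}+\|g\|_{L^\infty(\partial\Omega)}.$$
Let $\alpha_0\in(0,1)$ be the exponent of interior $C^{1,\alpha_0}$ regularity for elliptic equations $G(D^2v)=0$.

**Theorem 1.**

**(a)** *Problem (1) has a solution $u\in C(\overline\Omega)$ which also satisfies*
$$F_{\min}(D^2u)\le f\quad\text{and}\quad F_{\max}(D^2u)\ge f\qquad\text{in }\Omega.\tag{2}$$

**(b)** *Let $p>d$, $0<\alpha<\alpha_0$ and $\alpha\le1-d/p$. There is $\beta_0=\beta_0(d,p,\lambda,\Lambda,\alpha)>0$ with the following property. Suppose that, for some $K>0$ and $0<\tau\le\beta_0$,*
$$|F_1(M)-F_2(M)|\le K+\tau\|M\|\qquad\text{for all }M\in S(d).\tag{3}$$
*Then every solution of (1)–(2) belongs to $C^{1,\alpha}_{\rm loc}(\Omega)$, and for every $\Omega'\Subset\Omega$,*
$$\|u\|_{C^{1,\alpha}(\Omega')}\le C(K+E),$$
*where $C=C(d,p,\lambda,\Lambda,\alpha,\operatorname{diam}\Omega,\operatorname{dist}(\Omega',\partial\Omega))$.*

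Since $K+E\le(1+K)(1+E)$, this contains the main theorem of Pimentel and Święch [PS, Theorem 1]. We also recover their second theorem.

**Theorem 2.** *There is $\beta_1=\beta_1(d,p,\lambda,\Lambda)>0$ with the following property. Suppose that, for some convex elliptic $F$, some $L>0$ and some $0<\sigma\le\beta_1$,*
$$|F_i(M)-F(M)|\le L+\sigma\|M\|\qquad\text{for all }M\in S(d),\ i=1,2.$$
*Then (1)–(2) has a solution $u\in W^{2,p}_{\rm loc}(\Omega)\cap C(\overline\Omega)$, and the equations in (1) hold almost everywhere. For every $\Omega'\Subset\Omega$,*
$$\|u\|_{W^{2,p}(\Omega')}\le C(L+E),$$
*where $C=C(d,p,\lambda,\Lambda,\operatorname{diam}\Omega,\operatorname{dist}(\Omega',\partial\Omega))$.*

### Previous work

The difficulty in (1) is that the operator is neither continuous nor monotone in $u$, and comparison fails. For example, take $\Omega=B_1$, $f=g=0$, $F_1(M)=-\operatorname{Tr}M-1$ and $F_2(M)=-\operatorname{Tr}M+1$. Then $0$ and $\pm(1-|x|^2)/(2d)$ all solve (1)–(2).

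To our knowledge, the only earlier existence proof in full generality is that of [PS], which builds on [HPRS]. It freezes a function $v$ and solves the equation with operator $h_\varepsilon^vF_1+(1-h_\varepsilon^v)F_2$, where $h_\varepsilon^v$ is a mollified approximation of $\chi_{\{v>0\}}$. It proves uniqueness of $L^p$-viscosity solutions of that equation from the Ishii–Lions comparison theorem. It then shows that the solution map is continuous and compact, applies Schauder's theorem, and lets $\varepsilon\to0$. The gradient estimate comes from the variable-coefficient theory of Caffarelli and Święch. The same type of regularization is used in the later works [PSt, PSo].

Fixed point theorems have been avoided in related problems with more structure. Beck, De Silva and Savin [BDS] use Perron's method for a two-phase problem in a ball, with $f=0$, $F_i(0)=0$ and a prescribed transmission condition. Casey, Mihaila, Soria-Carro and Torres-Latorre [CMST] treat a parabolic version with $f=0$ and *ordered* operators. There the ordering makes the regularized equation monotone in $u$, so Perron's method applies directly.

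### What is new

The main contribution is the proof. We replace the convex combination of $F_1$ and $F_2$ by the penalized maximum
$$\max\{F_1(M)-nr^-,\ F_2(M)-nr^+\},$$
where $r$ stands for the value of $u$. For arbitrary $F_1,F_2$, the first entry is nondecreasing in $r$, the second is nonincreasing in $r$, and both are nonincreasing in $n$. We evaluate the second penalty at the previous iterate. One increasing sequence then replaces both the fixed point argument and the limit $\varepsilon\to0$.

This removes the following ingredients of [PS]:

- the mollified coefficients;
- the comparison theorem for variable second-order coefficients;
- comparison and uniqueness for $L^p$ data;
- the analysis of the solution map, and Schauder's theorem.

Part (b) is proved directly from (2), without a variable-coefficient regularity theorem. The construction also gives a *least* solution of (1)–(2) when $f$ is continuous.

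Monotone iteration is classical for semilinear equations [Sa]. Inequalities like (2) were used to study regularity in [PSa, JPS]. Section 4 follows Caffarelli's approximation method [C].

## 2. Standard facts

A continuous function $v$ satisfies $G(x,D^2v)\le f$ in the *$L^p$-viscosity sense* if
$$\operatorname*{ess\,liminf}_{x\to x_0}\big(G(x,D^2\varphi(x))-f(x)\big)\le0$$
whenever $\varphi\in W^{2,p}_{\rm loc}$ and $v-\varphi$ has a local maximum at $x_0$. The reverse inequality is defined with local minima and $\operatorname{ess\,limsup}\ge0$. If the operator depends on the value of the unknown, one substitutes $v(x)$. For continuous $G$ and $f$, this notion agrees with the usual one based on $C^2$ test functions [CCKS, Proposition 2.9].

The proof of Theorem 1 uses four classical facts. None of them involves a free boundary or a non-monotone dependence on the unknown.

**(S1) Proper equations with continuous data.** Let $H(x,r,M)$ be elliptic in $M$ and nondecreasing in $r$. Suppose that
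$$|H(x,r,M)-H(y,s,M)|\le\omega(|x-y|)+C|r-s|$$
on $\overline\Omega\times\mathbb R\times S(d)$, for some modulus of continuity $\omega$. If $f\in C(\overline\Omega)$, then $H(x,v,D^2v)=f$ has a solution $v\in C(\overline\Omega)$ with $v=g$ on $\partial\Omega$. Moreover, a subsolution in $C(\overline\Omega)$ lies below a supersolution in $C(\overline\Omega)$ whenever it does so on $\partial\Omega$.

Comparison is [CIL, Theorem 3.3 and §5.C], since adding $\varepsilon(|x|^2-\sup_\Omega|x|^2)$ makes a subsolution strict. Existence follows from Perron's method and exterior cone barriers; see [CKLS, Theorem 1.1].

**(S2) ABP estimate and Krylov–Safonov compactness** ([CCKS, Proposition 3.3], [CKLS, Proposition 4.2], [CC, Chapter 4]). Suppose that $v_k\in C(\Omega)$ satisfy
$$\mathcal P^-(D^2v_k)\le h_k,\qquad\mathcal P^+(D^2v_k)\ge-h_k\qquad\text{in }\Omega,$$
where $(h_k)$ is bounded in $L^p(\Omega)$.

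- If $(v_k)$ is uniformly bounded, a subsequence converges locally uniformly.
- If $v_k\in C(\overline\Omega)$ and $v_k=g$ on $\partial\Omega$, a subsequence converges uniformly on $\overline\Omega$. In this case $\|v_k\|_\infty\le\|g\|_\infty+C\|h_k\|_{L^p(\Omega)}$, with $C=C(d,p,\lambda,\Lambda,\operatorname{diam}\Omega)$.

By ellipticity, any function satisfying (2) satisfies these two inequalities with $h=|f|+|F_1(0)|+|F_2(0)|$.

**(S3) Stability.** Let $U$ be a bounded open set. Let $G_k(x,M)$ be continuous and elliptic in $M$, with $G_k(x,0)$ uniformly bounded. Suppose that $G_k(x,M)\to G(M)$ pointwise on $U\times S(d)$, that $f_k\to f$ in $L^p(U)$, and that $v_k\to v$ locally uniformly. If $G_k(x,D^2v_k)\le f_k$ in $U$, then $G(D^2v)\le f$ in $U$. The same holds for the reverse inequalities.

This is [CCKS, Theorem 3.8]. Its hypothesis holds because $G_k(x,D^2\varphi)\to G(D^2\varphi)$ in $L^p$ for every $\varphi\in W^{2,p}$, by dominated convergence.

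**(S4) Constant-coefficient regularity** ([CC, Corollary 5.7]). If $G$ is elliptic, $G(0)=0$, and $G(D^2v)=0$ and $|v|\le1$ in $B_1$, then
$$|v(x)-v(0)-Dv(0)\cdot x|\le C_0|x|^{1+\alpha_0}\quad\text{in }B_{1/2},\qquad C_0=C_0(d,\lambda,\Lambda).$$

## 3. Existence: proof of Theorem 1(a)

In Steps 1 and 2 we assume that $f\in C(\overline\Omega)$.

**Step 1: an increasing sequence.** Set $u_0=0$. Given $u_{n-1}\in C(\overline\Omega)$, define
$$H_n(x,r,M)=\max\{F_1(M)-n\,r^-,\ F_2(M)-n\,u_{n-1}^+(x)\}.$$
Since $-r^-=\min\{r,0\}$ is nondecreasing, (S1) applies. Let $u_n\in C(\overline\Omega)$ solve
$$H_n(x,u_n,D^2u_n)=f\ \text{ in }\Omega,\qquad u_n=g\ \text{ on }\partial\Omega.\tag{4}$$

If $u_{n-1}^+\le u_n^+$, then $H_{n+1}\le H_n$. Thus $u_n$ is a subsolution of the problem solved by $u_{n+1}$, and comparison gives $u_n\le u_{n+1}$. Since $u_0^+=0\le u_1^+$, induction yields
$$u_{n-1}^+\le u_n^+\quad\text{and}\quad u_n\le u_{n+1}\qquad\text{for all }n\ge1.$$

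**Step 2: the limit.** Write (4) as $G_n(x,D^2u_n)=f$, where
$$G_n(x,M)=\max\{F_1(M)-n\,u_n^-(x),\ F_2(M)-n\,u_{n-1}^+(x)\}.$$
Because $u_{n-1}^+\le u_n^+$, at least one of the two penalties vanishes at each point. Hence
$$F_{\min}(M)\le G_n(x,M)\le F_{\max}(M),$$
so $u_n$ satisfies (2) for every $n\ge1$. By (S2) and monotonicity, $u_n$ converges uniformly on $\overline\Omega$ to a function $u$, with $u=g$ on $\partial\Omega$. By (S3), $u$ satisfies (2).

If $u(x)>0$, then $n\,u_n^-(x)=0$ for large $n$, while $n\,u_{n-1}^+(x)\to\infty$. So $G_n(x,M)\to F_1(M)$.

If $u(x)<0$, then $n\,u_{n-1}^+(x)=0$, while $n\,u_n^-(x)\to\infty$. So $G_n(x,M)\to F_2(M)$.

Applying (S3) in the open sets $\Omega\cap\{u>0\}$ and $\Omega\cap\{u<0\}$ gives (1).

**Step 3: general $f\in L^p(\Omega)$.** Choose $f_k\in C(\overline\Omega)$ with $f_k\to f$ in $L^p(\Omega)$, and let $v_k$ solve (1)–(2) with right-hand side $f_k$. By (S2), a subsequence converges uniformly on $\overline\Omega$ to some $u$, with $u=g$ on $\partial\Omega$. By (S3), $u$ satisfies (2).

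On a ball $B\Subset\Omega\cap\{u>0\}$ we have $v_k>0$ for large $k$, so $F_1(D^2v_k)=f_k$ in $B$. By (S3), $F_1(D^2u)=f$ in $B$. The same argument applies to $F_2$ in $\Omega\cap\{u<0\}$. ∎

**Remark (least solution).** For $f\in C(\overline\Omega)$, the function $u$ of Step 2 lies below every solution $w$ of (1)–(2). Indeed, suppose that $u_{n-1}^+\le w^+$, which holds for $n=1$. Then $H_n(x,w(x),\cdot)$ is at least $F_1$ where $w>0$, at least $F_2$ where $w<0$, and equal to $F_{\max}$ where $w=0$. So $w$ is a supersolution of (4), and $u_n\le w$. By induction, $u\le w$.

## 4. The gradient estimate: proof of Theorem 1(b)

For $0<\delta\le\lambda/2$ and an elliptic $G$ with $G(0)=0$, consider the inequalities
$$G(D^2v)-\delta\|D^2v\|\le h,\qquad G(D^2v)+\delta\|D^2v\|\ge-h.\tag{5}$$
The operators $G\pm\delta\|\cdot\|$ are $(\lambda/2,2\Lambda)$-elliptic. Since $p>d$, facts (S2) and (S3) hold for these ellipticity constants too.

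Let $\mathcal A_\delta$ be the set of $v\in C(B_1)$ with $|v|\le1$ that satisfy (5) in $B_1$, for some such $G$ and some $h$ with $\|h\|_{L^p(B_1)}\le\delta$.

The form of (5) is preserved by scaling. Suppose $v$ satisfies (5) in $B_r(x_0)$, $\ell$ is affine and $N>0$. Put $t=r^2/N$. Then $(v-\ell)(x_0+r\,\cdot)/N$ satisfies (5) in $B_1$ with the same $\delta$, with the elliptic operator $tG(\cdot/t)$, and with $\tilde h=t\,h(x_0+r\,\cdot)$. Moreover,
$$\|\tilde h\|_{L^p(B_1)}=N^{-1}r^{2-d/p}\|h\|_{L^p(B_r(x_0))}.\tag{6}$$

**Step 1: one scale.** Fix $\rho\in(0,1/2)$ with $C_0\rho^{1+\alpha_0}\le\frac12\rho^{1+\alpha}$. We claim that there is $\delta=\delta(d,p,\lambda,\Lambda,\alpha)$ such that every $v\in\mathcal A_\delta$ admits an affine $\ell$ with
$$|v-\ell|\le\rho^{1+\alpha}\quad\text{in }B_\rho.\tag{7}$$

Otherwise there are $\delta_j\to0$ and $v_j\in\mathcal A_{\delta_j}$, with operators $G_j$, for which (7) fails for every $\ell$. By (S2) and the Arzelà–Ascoli theorem, along a subsequence $v_j\to v$ and $G_j\to G$ locally uniformly. The limit $G$ is $(\lambda,\Lambda)$-elliptic with $G(0)=0$, and $G(D^2v)=0$ by (S3). By (S4), some affine $\ell$ satisfies $|v-\ell|\le\frac12\rho^{1+\alpha}$ in $B_\rho$. Then $v_j$ satisfies (7) for large $j$, a contradiction.

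**Step 2: all scales.** Let $v\in\mathcal A_\delta$ and take $\ell$ as in (7). The function $\rho^{-1-\alpha}(v-\ell)(\rho\,\cdot)$ again lies in $\mathcal A_\delta$, because the factor in (6) is $\rho^{1-\alpha-d/p}\le1$. By induction there are affine functions $\ell_k$, with $\ell_0=0$, such that
$$|v-\ell_k|\le\rho^{k(1+\alpha)}\quad\text{in }B_{\rho^k}.$$
It follows that $|\ell_{k+1}(0)-\ell_k(0)|\le2\rho^{k(1+\alpha)}$ and $|D\ell_{k+1}-D\ell_k|\le2\rho^{k\alpha-1}$. Summing these geometric series shows that $v$ is differentiable at $0$, with
$$|Dv(0)|\le C,\qquad|v(x)-v(0)-Dv(0)\cdot x|\le C|x|^{1+\alpha}\quad\text{in }B_1,\tag{8}$$
where $C=C(\rho,\alpha)$.

**Step 3: conclusion.** Take $\beta_0=\delta$. By (2) and (3), $u$ satisfies (5) in $\Omega$ with
$$G=F_1-F_1(0),\qquad h=|f|+|F_1(0)|+K.$$
Put $R=\operatorname{dist}(\Omega',\partial\Omega)$ and $N=\|u\|_\infty+\delta^{-1}R^{2-d/p}\|h\|_{L^p(\Omega)}$. By (6), $u(x_0+R\,\cdot)/N\in\mathcal A_\delta$ for every $x_0\in\Omega'$. So (8) gives $|Du(x_0)|\le CN/R$ and
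$$|u(x)-u(x_0)-Du(x_0)\cdot(x-x_0)|\le CNR^{-1-\alpha}|x-x_0|^{1+\alpha}\quad\text{in }B_R(x_0).$$

Let $x_0,y_0\in\Omega'$ and $s=|x_0-y_0|$. If $0<s<R/2$, subtracting the expansions at $x_0$ and $y_0$ on $B_s(x_0)$ gives
$$|Du(x_0)-Du(y_0)|\le CNR^{-1-\alpha}s^\alpha.$$
If $s\ge R/2$, the same inequality follows from the bound on $Du$. Finally, (S2) gives $N\le C(K+E)$, with $C$ as in the statement. This completes the proof of Theorem 1. ∎

## 5. Strong solutions: proof of Theorem 2

Put $\gamma=2-d/p\in(0,2)$. We need two more standard facts.

**(S5) Convex constant-coefficient equations** ([C], [E]; see also [CC, Theorem 7.1] and [Sw]). Let $F$ be convex and elliptic with $F(0)=0$, and let $h\in L^p(B_{2r})$. Every bounded solution of $F(D^2v)=h$ in $B_{2r}$ belongs to $W^{2,p}(B_r)$, and
$$r^\gamma\|D^2v\|_{L^p(B_r)}\le C_1\big(\|v\|_{L^\infty(B_{2r})}+r^\gamma\|h\|_{L^p(B_{2r})}\big),\qquad C_1=C_1(d,p,\lambda,\Lambda).$$

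**(S6) Strong and viscosity solutions** ([CCKS, Section 2 and Corollary 3.7]). Let $G$ be elliptic, $h\in L^p$ and $v\in W^{2,p}_{\rm loc}$. Then $G(D^2v)\le h$ holds in the $L^p$-viscosity sense if and only if it holds almost everywhere. The same is true of the reverse inequality.

We truncate the operators so that $W^{2,p}$ regularity is automatic, and then obtain a uniform bound by absorption. The truncation is in the spirit of Krylov's cut-off method [K].

**Step 1: truncation.** Replace $F$ by $F-F(0)$ and $L$ by $2L+|F_1(0)|$. This preserves the hypothesis and the form of the estimate, so we may assume $F(0)=0$. Define
$$F_i^k=\max\{F-k,\ \min\{F_i,\,F+k\}\}.$$
These operators are elliptic and converge pointwise to $F_i$. They satisfy $|F_i^k(0)|\le|F_i(0)|$ and
$$|F_i^k(M)-F(M)|\le\min\{k,\ L+\sigma\|M\|\}.\tag{9}$$

Choose $f_k\in C(\overline\Omega)$ with $f_k\to f$ in $L^p(\Omega)$ and $\|f_k\|_{L^p}\le\|f\|_{L^p}$. Let $v_k$ solve (1)–(2) for the data $F_1^k,F_2^k,f_k,g$. Exactly as in Step 3 of Section 3, a subsequence converges uniformly to a solution $u$ of (1)–(2) for the original data. Also $\|v_k\|_\infty\le CE$ by (S2).

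**Step 2: each $v_k$ lies in $W^{2,p}_{\rm loc}$.** Fix $k$, and write $v=v_k$ and $A=k+\|f_k\|_\infty$. By (2) and (9), we have $-A\le F(D^2v)\le A$ in the viscosity sense. For $j\ge1$, use (S1) to solve
$$F(D^2w_j)+jw_j=jv\ \text{ in }\Omega,\qquad w_j=g\ \text{ on }\partial\Omega.$$
The functions $v-A/j$ and $v+A/j$ are a subsolution and a supersolution, so $|w_j-v|\le A/j$. Thus $w_j\to v$ uniformly, and $w_j$ solves $F(D^2w_j)=j(v-w_j)$ with right-hand side bounded by $A$. By (S5) and weak compactness, $v\in W^{2,p}_{\rm loc}(\Omega)$ and
$$Q:=\sup\{r^\gamma\|D^2v\|_{L^p(B_r(x))}:\ B_{4r}(x)\subset\Omega\}<\infty.$$

**Step 3: a bound independent of $k$.** By (S6), (2) and (9),
$$|F(D^2v)|\le|f_k|+L+\sigma\|D^2v\|\qquad\text{a.e. in }\Omega.$$
If $B_{4r}(x)\subset\Omega$, cover $B_{2r}(x)$ by $m=m(d)$ balls of radius $r/2$ with centres in $B_{2r}(x)$. Each of them is admissible in the definition of $Q$, so
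$$r^\gamma\|D^2v\|_{L^p(B_{2r}(x))}\le4mQ.$$
By (S6), we may apply (S5) to $v$ in $B_{2r}(x)$ with $h=F(D^2v)$. Taking the supremum over admissible balls gives
$$Q\le C_1\Big(\|v\|_\infty+(\operatorname{diam}\Omega)^\gamma\,\big\||f_k|+L\big\|_{L^p(\Omega)}\Big)+4mC_1\sigma\,Q.$$
Set $\beta_1=1/(8mC_1)$. Since $Q$ is finite, the last term can be absorbed, and $Q\le C(L+E)$.

Covering $\Omega'$ by balls and interpolating for the gradient, we obtain $\|v_k\|_{W^{2,p}(\Omega')}\le C(L+E)$ uniformly in $k$. By weak compactness, $u$ satisfies the same bound. By (S6), the equations in (1) hold almost everywhere. ∎
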